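\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Haus}{\mathcal H}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\D}{\mathbf D^-}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The threshold for mobile sampling]{The exact surface density threshold for mobile sampling with a convex spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
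For every convex body $K$, we determine exactly which surface densities guarantee mobile sampling of functions with spectrum in $K$, the critical density included. The threshold is the largest total length of the generators of a zonotope contained in $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $\PW_p(K)$ be the space of functions in $L^p(\R^d)$ with spectrum in a compact convex set $K$. A Borel set $\Gamma\subset\R^d$ is a \emph{mobile sampling set} for $\PW_p(K)$ if there is $C>0$ such that
\[
\|f\|_{L^p(\R^d)}\leq C\|f\|_{L^p(\Gamma,\Haus^{d-1})}\quad\text{for all }f\in\PW_p(K).
\]
The subject goes back to Unnikrishnan and Vetterli \cite{UV}. Precise results are known for lines, circles and spirals \cite{UV,JNR,RUZ}, and a periodic version is studied in \cite{Ku}. The size of $\Gamma$ is measured by its lower surface density
\[
\D(\Gamma)=\liminf_{r\to\infty}\inf_{x\in\R^d}\frac{\Haus^{d-1}(\Gamma\cap B(x,r))}{m_d(B(x,r))}.
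\]
Sampling sets can have arbitrarily small density \cite{GRUV}. The counterpart of the theorem of Beurling and Kahane on the line is therefore a question about sufficiency: which densities force a set to be sampling?

Jaye and Mitkovski \cite{JM} gave the first general answer, for origin symmetric $K$ and $\varphi$-regular $\Gamma$ (see Section \ref{notation} for the definitions). Jaye, Mitkovski and Vempati \cite{JMV} improved it to the condition
\begin{equation}\label{old}
\D(\Gamma)>\varphi(0)A_d\W(K),\qquad A_d=\frac d2\frac{\omega_d}{\omega_{d-1}},
\end{equation}
where $\W(K)$ is the mean width. To our knowledge this is the best condition available. It is known to be sharp for cubes, Euclidean balls, and planar bodies invariant under a quarter turn, and it is suggested in \cite{JMV} that it may be sharp for a larger class.

We find the threshold for every convex body, symmetric or not. It is given by
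\[
\Z(K)=\sup\Bigl\{\sum_{j=1}^n|v_j|:\ n\geq1,\ \xi,v_j\in\R^d,\ \xi+\sum_{j=1}^n[0,v_j]\subset K\Bigr\}.
\]

\begin{thm}\label{main}
Let $K\subset\R^d$ be a convex body, and let $\Gamma$ be a $\varphi$-regular set with
\begin{equation}\label{new}
\D(\Gamma)\geq\varphi(0)\Z(K)\quad\text{and}\quad\D(\Gamma)>\varphi(0)\diam K.
\end{equation}
Then $\Gamma$ is a mobile sampling set for $\PW_p(K)$ for every $0<p\leq\infty$.

The same holds for an arbitrary Borel set $\Gamma$, with no regularity assumption, if $\D$ is replaced in \eqref{new} by the content density $\D_\varphi$ of Section \ref{notation}.
\end{thm}

Since $\Z(K)\geq\diam K$, the second inequality in \eqref{new} matters only at the critical density. A regular set of positive measure has $\varphi(0)\geq1$ \cite{JM}, so the next theorem shows that \eqref{new} cannot be relaxed for any $K$, any $p$, or any value of $\varphi(0)$.

\begin{thm}\label{sharp}
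Let $K$ be a convex body, $a\geq1$ and $0<p\leq\infty$. If $D<a\Z(K)$, or if $D\leq a\diam K$, then there is a $\varphi$-regular set $\Gamma$, with $\varphi(0)=a$ and $\D(\Gamma)\geq D$, which is not a mobile sampling set for $\PW_p(K)$.
\end{thm}

Finally, we compare \eqref{new} with \eqref{old}. Recall that a zonotope is a finite sum of segments, and a zonoid is a limit of zonotopes.

\begin{thm}\label{compare}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}
\item $\Z(K)\leq A_d\W(K)$, with equality if and only if $K$ is a zonoid.
\item $\Z(K)>\diam K$ if $K$ is centrally symmetric, and $\Z(K)=\diam K$ if $K$ is a simplex.
\item For the unit ball of $\ell_1^d$ we have $\Z(K)=2\sqrt2$, while $A_d\W(K)\sim2\sqrt{\pi\log d}$ as $d\to\infty$.
\item $A_d\W(K)\leq C\sqrt d\,\Z(K)$, and in each dimension some origin symmetric body has $A_d\W(K)\geq c\sqrt d\,\Z(K)$. Here $c,C>0$ are absolute constants.
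\end{enumerate}
\end{thm}

So the constant in \eqref{old} is sharp precisely for zonoids, a class which contains all symmetric planar bodies. Moreover, for every symmetric body the non-strict inequality $\D(\Gamma)\geq\varphi(0)\Z(K)$ suffices, in contrast with the situation on the line. As in \cite{JM,JMV}, the sampling constant comes from a compactness argument and is not explicit.

The outline of the proof comes from \cite{JM,JMV}: one bounds the density of a nodal set by slicing it with lines, using an estimate of Ronkin, and then passes to weak limits. We choose the directions of the lines according to a measure that solves the problem dual to $\Z(K)$, and we handle non-symmetric bodies through a cancellation between different directions. The critical density requires a rigidity theorem for extremal nodal sets, together with a weak type estimate which we prove by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. Our examples start from products of cosines, as in \cite{JMV}. Containment of a zonotope in the spectrum already appears in \cite{UV} as an obstruction to sampling on unions of equispaced lines.

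\section{Notation}\label{notation}

A convex body is a compact convex set with non-empty interior. Balls are open, $B_r=B(0,r)$, and $\omega_k$ is the volume of the unit ball of $\R^k$. We write $\Haus=\Haus^{d-1}$ for Hausdorff measure, defined through coverings by balls as in \cite{JM,JMV}. The support function and mean width of $K$ are
\[
h_K(y)=\max_{\xi\in K}\ip\xi y,\qquad \W(K)=\frac2{d\omega_d}\int_{\Sph}h_K\,d\Haus .
\]
The Fourier transform is $\widehat f(\xi)=\int f(x)e^{2\pi i\ip x\xi}dx$. A function $f\in\PW_\infty(K)$ is entire, and
\[
|f(x+iy)|\leq\|f\|_\infty e^{2\pi h_K(y)}\qquad(x,y\in\R^d).
\]
For $p\geq1$ we have $\PW_p(K)=\PW_\infty(K)\cap L^p$, and we take this as the definition when $p<1$.

Let $\varphi:[0,1)\to[0,\infty)$ be continuous at $0$, with $\varphi(0)>0$. A closed set $\Gamma$ is \emph{$\varphi$-regular} if $\Haus(\Gamma\cap B(x,r))\leq\varphi(r)\omega_{d-1}r^{d-1}$ for all $x\in\R^d$ and $0<r<1$. For any set $E$, put
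\[
\Haus_\varphi(E)=\inf\Bigl\{\sum_j\varphi(r_j)\omega_{d-1}r_j^{d-1}:\ E\subset\bigcup_jB(x_j,r_j),\ 0<r_j<1\Bigr\},
\]
and define $\D_\varphi$ like $\D$, with $\Haus_\varphi$ in place of $\Haus$. The content $\Haus_\varphi$ is subadditive, and $\Haus_\varphi\leq\varphi(0)\Haus$. On subsets of a $\varphi$-regular set $\Gamma$ we have $\Haus\leq\Haus_\varphi$, so $\D(\Gamma)\leq\D_\varphi(\Gamma)$. Thus the first assertion of Theorem \ref{main} follows from the second.

For an entire function $F\not\equiv0$ on $\C^d$, let $N_F=\{x\in\R^d:F(x)=0\}$. This set is covered by countably many analytic hypersurfaces, so it has a unit normal $\nu$, defined up to sign $\Haus$-almost everywhere. If $F_n\to F$ locally uniformly and $\eps_n\to0$, then for every closed ball $Q\subset\R^d$,
\begin{equation}\label{usc}
\limsup_{n\to\infty}\Haus_\varphi(\{|F_n|\leq\eps_n\}\cap Q)\leq\Haus_\varphi(N_F\cap Q),
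\end{equation}
because any open cover of $N_F\cap Q$ eventually covers the sets on the left.

For $y\in\Sph$, the Poisson semigroup in the direction $y$ and its generator are given by
\begin{gather*}
P^y_sw(x)=\frac1\pi\int_\R\frac{s\,w(x+ty)}{s^2+t^2}\,dt,\\
\Lambda_yw(x)=\lim_{s\to0^+}\frac{w(x)-P_s^yw(x)}s=\frac1\pi\int_0^\infty\frac{2w(x)-w(x+ty)-w(x-ty)}{t^2}\,dt.
\end{gather*}
Their symbols are $e^{-2\pi s|\ip\xi y|}$ and $2\pi|\ip\xi y|$. A finite positive measure $\rho$ on $\Sph$ is \emph{centered} if $\int y\,d\rho(y)=0$. We then set
\[
q_\rho(v)=\frac12\int|\ip vy|\,d\rho(y),\qquad L_\rho=\int\Lambda_y\,d\rho(y).
\]

\section{The proof of Theorem \ref{main}}

The theorem rests on the following bound for nodal sets.

\begin{prop}\label{nodal}
Let $K$ be a convex body and $f\in\PW_\infty(K)$, $f\not\equiv0$.
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{R\to\infty}\frac{\Haus(N_f\cap B_R)}{\omega_dR^d}\leq\Z(K)$.
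\item[(b)] If $\Z(K)>\diam K$, then $\D_\varphi(N_f)<\varphi(0)\Z(K)$.
\end{enumerate}
\end{prop}

We first deduce the theorem. Part (a) is proved in the rest of this section, and part (b) in Section \ref{critical}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\D_\varphi(\Gamma)$ satisfies \eqref{new}. By Proposition \ref{nodal}, every non-zero $f\in\PW_\infty(K)$ has $\D_\varphi(N_f)<\D_\varphi(\Gamma)$. We claim that there is $\eps>0$ such that
\begin{equation}\label{large}
\Haus(\Gamma\cap\{|f|>\eps\})\geq\eps\quad\text{if }f\in\PW_\infty(K+\overline{B_\eps})\text{ and }\|f\|_\infty=1.
\end{equation}
Otherwise, take a counterexample $f_n$ for $\eps=1/n$, and a point $x_n$ with $|f_n(x_n)|\geq1/2$. A subsequence of $F_n=f_n(\cdot+x_n)$ converges locally uniformly to a non-zero $f\in\PW_\infty(K)$. For every closed ball $Q$,
\[
\Haus_\varphi(\Gamma\cap(Q+x_n))\leq\varphi(0)/n+\Haus_\varphi(\{|F_n|\leq1/n\}\cap Q).
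\]
By \eqref{usc}, this gives $\D_\varphi(N_f)\geq\D_\varphi(\Gamma)$, a contradiction.

The claim settles the case $p=\infty$. For $p<\infty$ we use the localization argument of \cite{OU,JM}. Let $\psi$ be a Schwartz function with spectrum in $B_\eps$ and $\psi(0)=1$. For $f\in\PW_p(K)$, apply \eqref{large} to a multiple of $f\psi(\cdot-x)$ to get
\[
|f(x)|^p\leq\eps^{-p-1}\int_\Gamma|f(z)|^p|\psi(z-x)|^p\,d\Haus(z).
\]
Integration in $x$ completes the proof.
\end{proof}

\subsection{The choice of directions}
When $K$ is symmetric, $\Z(K)/2$ is the $1$-summing norm of the identity map from $(\R^d,\|\cdot\|_K)$ to $\ell_2^d$, and the next lemma is a case of Pietsch's domination theorem \cite{Pi}.

\begin{lem}\label{dual}
There is a centered measure $\rho$ such that $\int h_K\,d\rho=\Z(K)$ and $q_\rho(v)\geq|v|$ for all $v\in\R^d$.
\end{lem}

\begin{proof}
We may assume that $0$ is an interior point of $K$, so that $h_K>0$ on $\Sph$. The functions
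\[
y\mapsto\ip\xi y+\frac12\sum_j|\ip{v_j}y|,\qquad\xi\in\R^d,\quad\sum_j|v_j|=\Z(K),
\]
form a convex subset $\mathcal C$ of $C(\Sph)$. It is disjoint from the open convex set $\{g:g<h_K\}$, since a zonotope in the interior of $K$ can be dilated within $K$. The Hahn--Banach theorem gives a non-zero measure $\rho$, necessarily positive, with $\int h_K\,d\rho\leq\int g\,d\rho$ for all $g\in\mathcal C$. Normalize it so that $\int h_K\,d\rho=\Z(K)$. Since $\xi$ is arbitrary, $\rho$ is centered. Taking a single vector $v$ of length $\Z(K)$ gives $q_\rho(v)\geq|v|$, and the general case follows by homogeneity.
\end{proof}

\subsection{Counting zeros on complex lines}
We need some standard estimates in one variable.

\begin{lem}\label{onevar}
Let $g\not\equiv0$ be entire on $\C$, with $|g|\leq M$ on $\{|\zeta|\leq8T\}$. Put $\kappa=\log(M/\max_{[-T,T]}|g|)$ and $\ell(t,s)=\log|g(t+is)|$. For $0<s\leq T$,
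\begin{gather*}
\int_{-T}^T\Bigl(\frac{|\ell(t,s)-\ell(t,0)|}s+\Bigl|\im\frac{g'(t)}{g(t)}\Bigr|\Bigr)dt\leq C\kappa,\\
\int_{-T}^T|\ell(t,0)-\log M|^2dt\leq CT\kappa^2,
\end{gather*}
with $C$ absolute. For $\chi\in C_c(\R)$, counting zeros with multiplicity,
\begin{equation}\label{jump}
\lim_{s\to0^+}\int\chi(t)\frac{\ell(t,s)-\ell(t,0)}s\,dt=\pi\sum_{a\in\R,\ g(a)=0}\chi(a)-\int\chi\im\frac{g'}g\,dt.
\end{equation}
\end{lem}

\begin{proof}
Normalize $T=M=1$. By Jensen's formula, $g$ has $n\leq C\kappa$ zeros $a_j$ in $\{|\zeta|\leq3\}$. Write $\log|g(\zeta)|=\sum_j\log|\zeta-a_j|+H(\zeta)$. Then $H\leq0$ on $\{|\zeta|\leq8\}$ by the maximum principle, and $H\geq-\kappa-n\log4$ at some point of $[-1,1]$. Harnack's inequality gives $|H|+|\nabla H|\leq C\kappa$ on $\{|\zeta|\leq2\}$.

The assertions can now be checked term by term, taking $T$ large for \eqref{jump}. Indeed, $\int_\R\bigl|\partial_s\log|t+is-a|\bigr|\,dt\leq\pi$ for every $a$, and for real $a$ the functions $\frac1{2s}\log(1+s^2/(t-a)^2)$ tend to $\pi\delta_a$ as $s\to0^+$.
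\end{proof}

Let $F\not\equiv0$ be entire on $\C^d$, and $u=\log|F|$. Apply the second bound on the lines through a real point where $F\neq0$. This shows that $u\in L^2_{\rm loc}(\R^d)$, with bounds that are uniform for functions near $F$. Hence
\begin{equation}\label{cont}
F\mapsto\log|F|\in L^1_{\rm loc}(\R^d)\text{ is continuous}
\end{equation}
for locally uniform convergence. Next, integrate the first bound over the lines in a direction $y\in\Sph$, estimating $\kappa$ by the mean of $\log(M/|g|)$ over $[-T,T]$. With $M=\max_{|z|\leq9T}|F(z)|$ and $0<s\leq T$, we obtain
\begin{equation}\label{shift}
\int_{B_T}\Bigl(\frac{|u(x+isy)-u(x)|}s+\Bigl|\im\frac{\partial_yF}F\Bigr|\Bigr)dx\leq\frac CT\int_{B_{2T}}\log\frac M{|F|}\,dx.
\end{equation}
In particular, the vector field $\im(\nabla F/F)$ is locally integrable on $\R^d$. Consequently, for every centered $\rho$ and every $\chi\in C_c(\R^d)$,
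\begin{equation}\label{cancel}
\int_{\Sph}\int_{\R^d}\chi\im\frac{\partial_yF}F\,dx\,d\rho(y)=0.
\end{equation}
This cancellation is what replaces the symmetry of $K$.

Let $\beta(0)=1/2$, let $\beta(s)=1-s$ for $0<s<1$, and let $\beta=0$ elsewhere. For a centered $\rho$, define a positive measure $\Phi_F^\rho$ on $\R^d$ by
\[
\int\chi\,d\Phi^\rho_F=\int_{\Sph}\int_{y^\perp}\sum_{\zeta:\,F(x+\zeta y)=0}\beta(\im\zeta)\,\chi(x+(\re\zeta)y)\,dm_{d-1}(x)\,d\rho(y).
\]
Zeros are counted with multiplicity, and the null set of lines contained in $N_F$ is ignored. By the area formula \cite[3.2.20, 3.2.26]{F}, the real zeros counted without multiplicity contribute exactly $q_\rho(\nu)\Haus|_{N_F}$. Thus
\begin{equation}\label{area}
\Phi_F^\rho\geq q_\rho(\nu)\,\Haus|_{N_F}.
\end{equation}

\begin{lem}\label{vague}
The measure $\Phi_F^\rho$ is locally finite. If $F_n\to F\not\equiv0$ locally uniformly, then $\Phi^\rho_{F_n}\to\Phi^\rho_F$ against $C_c(\R^d)$.
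\end{lem}

\begin{proof}
In the notation of Lemma \ref{onevar}, let $J(s)=\int\chi(t)\ell(t,s)\,dt$, where $\chi\in C_c^\infty(\R)$. As distributions in $s$,
\[
J''+\int\chi''(t)\ell(t,\cdot)\,dt=2\pi\sum_{g(a)=0}\chi(\re a)\,\delta_{\im a}.
\]
Insert this and \eqref{jump} into $J(1)-J(0)=J'(0^+)+\int_{(0,1)}(1-s)\,dJ'(s)$. Integrate over the lines in direction $y$, then against $\rho$, and use \eqref{cancel}. For $\chi\in C_c^\infty(\R^d)$ the result is
\begin{align*}
2\pi\int\chi\,d\Phi_F^\rho=\int_{\Sph}\int_{\R^d}\Bigl\{&\chi(x)\bigl(u(x+iy)-u(x)\bigr)\\
&+\partial_y^2\chi(x)\int_0^1(1-s)u(x+isy)\,ds\Bigr\}dx\,d\rho(y).
\end{align*}
By \eqref{cont}, $\log|F_n(\cdot+ib)|\to\log|F(\cdot+ib)|$ in $L^1_{\rm loc}(\R^d)$, uniformly for $|b|\leq1$. Both assertions follow.
\end{proof}

\subsection{The nodal estimate}\label{estimate}
Fix $f\in\PW_\infty(K)$ with $\|f\|_\infty=1$, and let $u=\log|f|$, so that $u\leq0$ on $\R^d$. We use Ronkin's estimate (\cite{Ro}; see \cite[Lemma 4.4]{JM} for a proof):
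\begin{equation}\label{ronkin}
\int_{B_R}|u|\,dx=o(R^{d+1})\quad\text{as }R\to\infty.
\end{equation}

\begin{lem}\label{poisson}
Let $\rho$ be centered, and let $\chi\in C_c^\infty(\R^d)$ be even and non-negative. Then $P_1^y|u*\chi|$ is locally bounded, uniformly in $y$, and
\[
L_\rho(u*\chi)\leq2\pi\int h_K\,d\rho\int\chi\,dx\quad\text{on }\R^d.
\]
If moreover $\chi\geq1$ on $B_r$ and $\Lambda_y\chi\leq1$ for all $y$, then for every $x\in\R^d$,
\[
2\pi\Phi_f^\rho(B(x,r))+L_\rho(u*\chi)(x)\leq2\pi\int h_K\,d\rho\int\chi\,dx.
\]
\end{lem}

\begin{proof}
Suppose that $g(\zeta)=f(x+\zeta y)$ is not identically zero. The function $g(\zeta)e^{2\pi ih_K(y)\zeta}$ is bounded by $1$ in the upper half-plane. Divide it by the Blaschke product of finitely many of its zeros $a$ there, and majorize the logarithm of the modulus by its Poisson integral. This gives
\begin{equation}\label{major}
u(x+(t+is)y)\leq2\pi h_K(y)s+P_s^yu(x+ty)+\sum_a\log\Bigl|\frac{t+is-a}{t+is-\bar a}\Bigr|.
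\end{equation}
In particular $P_1^y|u|(x)\leq2\pi h_K(y)-u(x+iy)$, and the right side is locally integrable in $x$, uniformly in $y$. This proves the first assertion. It also justifies the identity $\Lambda_y(u*\chi)=u*\Lambda_y\chi$ and the integrations below.

Subtract $u(x+ty)$ from \eqref{major}, multiply by $\chi(x+ty)/s$, integrate in $t$, and let $s\to0^+$. We use \eqref{jump} on the left. On the right, the Poisson term converges by dominated convergence, and the $s$-derivative at $0$ of the term belonging to $a$ is $-2\im a/|t-a|^2$. After exhausting the zeros of $g$, we find that
\begin{multline*}
\pi\sum_{\im a=0}\chi(x+ay)+2\pi\sum_{\im a>0}P^y_{\im a}\chi(x+(\re a)y)\\
\leq\int_\R\Bigl(2\pi h_K(y)\chi-u\,\Lambda_y\chi+\chi\im\frac{\partial_yf}f\Bigr)(x+ty)\,dt.
\end{multline*}
Integrate over $x\in y^\perp$ and against $\rho$. The last term disappears by \eqref{cancel}. Since the left side is non-negative, we obtain the first inequality at the origin.

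Under the additional assumptions, $\chi-P_s^y\chi=\int_0^sP_\sigma^y\Lambda_y\chi\,d\sigma\leq s$. So $P_s^y\chi\geq1-s$ on $B_r$, and the integral of the left side is at least $2\pi\Phi_f^\rho(B_r)$. This is the second inequality at the origin. Other points are treated by translating $f$.
\end{proof}

For $0<\eta<1$, fix an even function $\chi\in C_c^\infty(B_2)$ with $\chi\geq\mathbf 1_{B_1}$ and $\int\chi=(1+\eta)\omega_d$, and put
\[
U_r=\frac{u*\chi(\cdot/r)}{(1+\eta)\omega_dr^d}.
\]
Since $|\Lambda_y[\chi(\cdot/r)]|\leq C/r$, the lemma shows that for all large $r$, all $x$, and all centered $\rho$,
\begin{equation}\label{key}
\frac{\Phi_f^\rho(B(x,r))}{(1+\eta)\omega_dr^d}+\frac1{2\pi}L_\rho U_r(x)\leq\int h_K\,d\rho.
\end{equation}

\begin{proof}[Proof of Proposition \ref{nodal}(a)]
Take $\rho$ from Lemma \ref{dual}. The function $L_\rho[\chi(\cdot/r)]$ is at most $C/r$ everywhere, and is non-positive outside $B_{2r}$. Since $u\leq0$, it follows that $-L_\rho U_r(0)\leq Cr^{-d-1}\int_{B_{2r}}|u|$, which tends to $0$ by \eqref{ronkin}. Letting $r\to\infty$ and then $\eta\to0$ in \eqref{key} gives
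\begin{equation}\label{upper}
\limsup_{r\to\infty}\frac{\Phi_f^\rho(B_r)}{\omega_dr^d}\leq\Z(K).
\end{equation}
Finally, $\Haus|_{N_f}\leq\Phi_f^\rho$ by \eqref{area}.
\end{proof}

\section{The critical density}\label{critical}

In this section $\rho$ is the measure of Lemma \ref{dual}, and we abbreviate $q=q_\rho$, $L=L_\rho$ and $\Phi_F=\Phi_F^\rho$. We keep the notation $f$, $u$, $U_r$ of Section \ref{estimate}.

The plan is to take a random limit of translates of a function that violates Proposition \ref{nodal}(b), and to show that the nodal set of the limit consists of parallel hyperplanes. The limit need not be bounded, so its spectrum cannot be used to control the spacing of these hyperplanes. The following estimate is the substitute.

\subsection{A weak type estimate}

\begin{lem}\label{weak}
Let $U=u*\chi$, where $\chi\in C_c^\infty(\R^d)$ is even and non-negative, and suppose that $LU\leq\eps$ on $\R^d$, where $\eps>0$. Let $\lambda\geq3\eps$, $\theta\in\Sph$ and $R\geq k\geq1$. Then each of the sets
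\[
\{x\in B_R:\Lambda_\theta U(x)<-2\lambda\},\qquad\Bigl\{x\in B_R:\int_{B_k}(U(x+z)-U(x))_+\,dz>\lambda\Bigr\}
\]
has Lebesgue measure at most
\[
C\frac\eps\lambda R^d+\frac C{\eps R}\int_{B_R}|U|\,dx,
\]
where $C$ depends only on $d$, $\rho$ and $k$.
\end{lem}

\begin{proof}
We first localize. Choose a non-negative $\chi_0\in C_c^\infty(B_3)$, equal to a constant $c>0$ on $B_2$, and so small that $|L\chi_0|\leq1$ and $|\Lambda_y\chi_0|\leq1$ for all $y$. Put $W=U+\eps R\chi_0(\cdot/R)$ and $v=W_+$. Then $v$ is Lipschitz, and it is supported in $B_{3R}$ because $U\leq0$.

We have $v-P_s^yv\leq\mathbf 1_{\{v>0\}}(W-P_s^yW)$. Divide by $s$ and let $s\to0^+$, noting that the left side converges in $L^2$. Almost everywhere, we obtain
\[
\Lambda_\theta v\leq\Lambda_\theta U+\eps\ \text{ on }\{v>0\},\qquad Lv\leq2\eps\mathbf 1_{B_{3R}}.
\]
If $x\in B_R$, $v(x)>0$ and $|z|<k$, then also $U(x+z)-U(x)\leq v(x+z)-v(x)$. The set $B_R\cap\{v=0\}$ has measure at most $(c\eps R)^{-1}\int_{B_R}|U|$. With $M=3\eps\,m_d(B_{3R})$, it therefore suffices to show that the sets
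\begin{equation}\label{twosets}
\{\Lambda_\theta v<-\lambda\},\qquad\Bigl\{x:\int_{B_k}(v(x+z)-v(x))_+\,dz>\lambda\Bigr\}
\end{equation}
have measure at most $CM/\lambda$.

For this we use a discrete version of the obstacle problem in \cite{OSS}. The symbol of $L$ is $4\pi q(\xi)\geq4\pi|\xi|$. The operator $e^{-sL}$ is convolution with a probability measure: it is a product of operators $P_t^y$ if $\rho$ is finitely supported, and the general case follows by approximation. Fix $s>0$, and for $0<\alpha<1$ let $\mathcal A=(I-\alpha e^{-sL})/s$. Since
\[
\mathcal Av=\frac1s\int_0^se^{-tL}Lv\,dt+\frac{1-\alpha}se^{-sL}v,
\]
we may choose $\alpha$ so close to $1$ that $\mathcal Av\leq\lambda$ and $\|(\mathcal Av)_+\|_1\leq M$. By the contraction principle in $L^1\cap L^2$, there is a function $V$ with
\[
V=\max(v,\ \alpha e^{-sL}V-s\lambda).
\]
Then $V\geq v\geq0$ and $\mathcal AV\geq-\lambda$. On $\{V>v\}$ we have $\mathcal AV=-\lambda$, and on $\{V=v\}$ we have $\mathcal AV\leq\mathcal Av$. Hence $|\mathcal AV|\leq\lambda$ and $\|(\mathcal AV)_+\|_1\leq M$. As $\int\mathcal AV=\frac{1-\alpha}s\int V\geq0$, also $\|(\mathcal AV)_-\|_1\leq M$. It follows that
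\begin{equation}\label{obstacle}
m_d(\{V>v\})\leq M/\lambda,\qquad\|\mathcal AV\|_2^2\leq2\lambda M.
\end{equation}

The symbol of $\mathcal A$ is at least $(1-e^{-4\pi s|\xi|})/s$, so $\|(V-P_s^\theta V)/s\|_2\leq\|\mathcal AV\|_2$. On $\{V=v\}$ we have $v-P_s^\theta v\geq V-P_s^\theta V$. By \eqref{obstacle} and Chebyshev's inequality, the set $\{(v-P_s^\theta v)/s<-\lambda\}$ has measure at most $3M/\lambda$. Letting $s\to0^+$ gives the bound for the first set in \eqref{twosets}.

For the second set, take $s=1$. Comparing symbols, $\|V(\cdot+z)-V\|_2\leq C\|\mathcal AV\|_2$ for $|z|<k$. On $\{V=v\}$ we have $(v(x+z)-v(x))_+\leq|V(x+z)-V(x)|$. The bound follows from \eqref{obstacle} and the inequalities of Minkowski and Chebyshev.
\end{proof}

\subsection{Rigidity}
We call an entire function $F$ \emph{recurrent in the direction} $y$ if there are $t_n\to+\infty$ and $c_n\in\C$ such that $c_nF(\cdot+t_ny)\to F$ locally uniformly.

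\begin{lem}\label{rigid}
Let $F\not\equiv0$ be entire and recurrent in $\rho$-almost every direction. If $\Phi_F=\Haus|_{N_F}$, then $N_F$ is the union of countably many hyperplanes and an $\Haus$-null set.
\end{lem}

\begin{proof}
Since $q(\nu)\geq1$, equality holds in \eqref{area}. Hence $q(\nu)=1$ and $\nabla F\neq0$ at $\Haus$-almost every point of $N_F$, and the non-real zeros contribute nothing to $\Phi_F$. By Hurwitz's theorem, $\rho$-almost every $y$ is therefore \emph{good} in the following sense: $F$ is recurrent in the direction $y$, and for every $x\in\R^d$ the function $\zeta\mapsto F(x+\zeta y)$ either vanishes identically or has no zeros in the strip $0<\im\zeta<1$.

Near a point where $\nabla F\neq0$, the set $N_F$ lies in a connected analytic hypersurface, and either fills it or is a null subset of it. So, up to a null set, $N_F$ is a countable union of connected, oriented analytic hypersurfaces $S$ which are relatively open in $N_F$, and on which $\nabla F\neq0$ and $q(\nu)=1$. By analyticity, it is enough to show that each $S$ has a flat open piece. We may thus shrink $S$, and we take it to be a small graph over a ball.

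\emph{Step 1. If $y$ is good, $x\in S$ and $\ip{\nu(x)}y=0$, then $x+\R y\subset N_F$.}
Near $x$, the surface $S$ contains a curve $x+ty+\gamma(t)\nu(x)$, with $\gamma$ real analytic and $\gamma(0)=\gamma'(0)=0$. If $\gamma\equiv0$ we are done. Otherwise $\gamma$ vanishes to a finite order at least $2$, so its holomorphic extension takes real values at some points $\zeta_n\to0$ with $\im\zeta_n>0$. We have $F(x+\gamma(\zeta_n)\nu(x)+\zeta_ny)=0$. As $y$ is good, the real line $x+\gamma(\zeta_n)\nu(x)+\R y$ lies in $N_F$. Now let $n\to\infty$.

\emph{Step 2. After shrinking $S$, whenever $x\in S$ and $x+\R y\subset N_F$, there is a smooth map $Y$ from a neighborhood of $x$ in $S$ to $\Sph$, with $Y(x)=y$ and $x'+\R Y(x')\subset N_F$ for all $x'$.}
The set
\[
I=\{(x,y)\in S\times\Sph:\ F(x+ty)=0\text{ for all }|t|\leq1\}
\]
is globally subanalytic. It is therefore a finite union of globally subanalytic smooth manifolds; see \cite{DM} for this and for the other properties of such sets used here. The critical values of the projections of these manifolds to $S$ form a subanalytic set. It is null by Sard's theorem, and hence nowhere dense. Replace $S$ by a connected open piece that avoids it. Over this piece the projections are submersions, and $Y$ is given by a local section.

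\emph{Step 3. If $y$ is good, $x\in S$ and $\ip{\nu(x)}y=0$, then $d\nu_x(y)=0$.}
Take $Y$ from Steps 1 and 2, and a basis $e_1,\dots,e_{d-1}$ of $T_xS$. Differentiating the identity $F(x'+tY(x'))=0$ shows that $\nabla F(x+ty)$ annihilates the vectors $e_j+t\,dY_x(e_j)$. Their cross product $n(t)$ is a polynomial in $t$ with $n(0)\neq0$. So for large $t$ we have $\nabla F(x+ty)\in\C n(t)$, and $n(t)/|n(t)|$ has a limit $n_\infty$ as $t\to+\infty$. By recurrence, for every $t$,
\[
\nabla F(x+ty)=\lim_{j\to\infty}c_j\nabla F(x+(t+t_j)y)\in\C n_\infty.
\]
On $S$ the gradient is a non-zero multiple of $\nu$. Thus $\nu(x+ty)$ is constant for small $t$.

\emph{Step 4. $S$ is flat.}
For each $y$, the analytic function $\ip\nu y$ on $S$ vanishes either identically or on a null set. By Fubini's theorem, almost every $x\in S$ has the following property: for $\rho$-almost every $y$, either $\ip{\nu(x)}y\neq0$ or $\ip\nu y\equiv0$ on $S$. Fix such an $x$ and a smooth curve $\sigma$ in $S$ with $\sigma(0)=x$. Put
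\[
w=d\nu_x(\sigma'(0)),\qquad\alpha_y(t)=\ip{\nu(\sigma(t))}y.
\]
Near $t=0$ we have $|\alpha_y''|\leq C$, uniformly in $y$. If $y$ is good and $\alpha_y(t)=0$, then Step 3 and the symmetry of the shape operator give $\alpha_y'(t)=\ip{\sigma'(t)}{d\nu(y)}=0$. We deduce that, for small $\tau>0$,
\[
\bigl(\tau|\alpha_y'(0)|-|\alpha_y(0)|\bigr)_+\leq C\tau^2.
\]
Indeed, if $\alpha_y$ has a zero in $[-\tau,\tau]$, then $|\alpha_y'(0)|\leq C\tau$. If it has none, then $\alpha_y(\pm\tau)$ have the sign of $\alpha_y(0)$, and Taylor's formula gives the bound.

By the choice of $x$, for $\rho$-almost every $y$ the left side vanishes once $\tau$ is small enough. Dominated convergence yields
\begin{multline*}
q(\nu(x)+\tau w)+q(\nu(x)-\tau w)-2q(\nu(x))\\
=\int\bigl(\tau|\alpha_y'(0)|-|\alpha_y(0)|\bigr)_+\,d\rho(y)=o(\tau^2).
\end{multline*}
But $q\geq|\cdot|$, $q(\nu(x))=1$ and $w\perp\nu(x)$, so the same expression is at least $2\sqrt{1+\tau^2|w|^2}-2$. Hence $w=0$. Thus $d\nu=0$ almost everywhere on $S$, and $S$ is flat.
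\end{proof}

\subsection{The proof of Proposition \ref{nodal}(b)}
Dividing $\varphi$ by a constant, we may assume that $\varphi(0)=1$. Suppose, to the contrary, that $\D_\varphi(N_f)\geq\Z(K)$. Fix $\delta>0$ with $\Z(K)>\diam K+2\delta$.

Let $\mathcal X$ be the space of non-zero entire functions on $\C^d$ modulo constant factors, with the topology induced by locally uniform convergence. It is a Polish space, on which translations act continuously. Both $N_F$ and the measures $\Phi_F^\rho$ depend only on the class of $F$. For $R\in\mathbb N$, let $\Prob_R$ be the law in $\mathcal X$ of $f(\cdot+x)$, where $x$ is uniformly distributed in $B_R$.

\emph{Step 1. The sequence $\Prob_R$ is tight.}
By Lemma \ref{poisson}, every mollification $U$ of $u$ by an even probability density in $C_c^\infty$ satisfies $LU\leq2\pi\Z(K)$. Apply Lemma \ref{weak} with $\eps=2\pi\Z(K)$, and let the mollifier tend to a point mass with $R$ fixed. Fatou's lemma and \eqref{ronkin} give, for large $\lambda$,
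\[
m_d\Bigl(\Bigl\{x\in B_R:\int_{B_k}(u(x+a)-u(x))_+\,da>\lambda\Bigr\}\Bigr)\leq\frac{C_k}\lambda R^d+o(R^d).
\]
By \eqref{shift} and \eqref{ronkin}, for large $R$ we also have $\int_{B_{2R}}|u(x+ib)-u(x)|\,dx\leq C_kR^d$ whenever $|b|\leq k$. Since $(u-u(x))_+$ is subharmonic on $\C^d$,
\[
\sup_{z\in\C^d,\ |z|\leq k-1}u(x+z)-u(x)\leq C\int_{B_k}\int_{B_k}(u(x+a+ib)-u(x))_+\,da\,db.
\]
Together, these three estimates show that for every $k$,
\[
\lim_{M\to\infty}\limsup_{R\to\infty}\Prob_R\Bigl(\sup_{|z|\leq k}|F(z)|>M|F(0)|\Bigr)=0.
\]
Each $\Prob_R$ is carried by $\{F(0)\neq0\}$, so tightness follows from Montel's theorem.

Let $\Prob$ be a weak limit of a subsequence. It is translation invariant. Each $F$ in its support is a limit in $\mathcal X$ of translates of $f$. By \eqref{usc}, therefore,
\begin{equation}\label{lower}
\Haus(N_F\cap B_r)\geq\inf_x\Haus_\varphi(N_f\cap B(x,r-1))\geq(\Z(K)-o(1))\omega_dr^d
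\end{equation}
as $r\to\infty$, uniformly over such $F$.

\emph{Step 2. For $\Prob$-almost every $F$, the set $N_F$ is a union of parallel hyperplanes and a null set.}
For a bounded Borel set $E$ we have
\begin{equation}\label{chain}
\Haus_\varphi(N_F\cap E)\leq\Haus(N_F\cap E)\leq\Phi_F(E).
\end{equation}
The defect $\Delta_F(E)=\Phi_F(E)-\Haus_\varphi(N_F\cap E)$ is non-negative and superadditive on disjoint sets, so it is monotone in $E$. It follows that
\[
\Delta_F(B_k)=\sup_{r<k}\bigl\{\Phi_F(B_r)-\Haus_\varphi(N_F\cap\overline{B_r})\bigr\}.
\]
By Lemma \ref{vague} and \eqref{usc}, this is a lower semicontinuous function of $F$.

Our assumption and \eqref{upper} give $\Delta_f(B_R)=o(R^d)$. The balls of radius $k$ centered on a coset of $2k\mathbb Z^d$ are disjoint, so by superadditivity
\[
\int_{B_R}\Delta_f(B(x,k))\,dx\leq(2k)^d\Delta_f(B_{R+k})=o(R^d).
\]
Hence $\int\Delta_F(B_k)\,d\Prob(F)=0$ for every $k$. Almost surely, then, equality holds throughout \eqref{chain} for all $E$.

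By the Poincar\'e recurrence theorem and Fubini's theorem, $\Prob$-almost every $F$ is recurrent in $\rho$-almost every direction. So Lemma \ref{rigid} applies. Equality in \eqref{chain} also gives
\[
\Haus(N_F\cap B(x,r))=\Haus_\varphi(N_F\cap B(x,r))\leq\varphi(r)\omega_{d-1}r^{d-1}\qquad(0<r<1).
\]
Since $\varphi(r)\to1$ as $r\to0$, no two hyperplanes in $N_F$ can meet. We denote their common unit normal by $\nu_F$.

\emph{Step 3. The density in a fixed direction.}
For $\theta\in\Sph$, let $\rho_\theta$ be the sum of the unit masses at $\theta$ and $-\theta$. Then
\[
q_{\rho_\theta}(v)=|\ip v\theta|,\qquad L_{\rho_\theta}=2\Lambda_\theta,\qquad\int h_K\,d\rho_\theta\leq\diam K.
\]
The set
\[
O_{\theta,r}=\bigl\{F\in\mathcal X:\Phi_F^{\rho_\theta}(B_r)>(\diam K+\delta)\omega_dr^d\bigr\}
\]
is open by Lemma \ref{vague}. We claim that $\Prob(O_{\theta,r})\to0$ as $r\to\infty$.

Fix a small $\eta>0$. For large $r$, our assumption and \eqref{chain} give $\Phi_f(B(x,r))\geq(1-\eta)\Z(K)\omega_dr^d$ for \emph{every} $x$. By \eqref{key}, it follows that $LU_r\leq4\pi\eta\Z(K)$ everywhere. On the other hand, if $f(\cdot+x)\in O_{\theta,r}$, then \eqref{key} for $\rho_\theta$ gives
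\[
\Lambda_\theta U_r(x)\leq\pi\Bigl(\diam K-\frac{\diam K+\delta}{1+\eta}\Bigr)<-2\delta.
\]
Apply Lemma \ref{weak} with $\eps=4\pi\eta\Z(K)$ and $\lambda=\delta$. For fixed $r$ we have $\int_{B_R}|U_r|=o(R^{d+1})$ by \eqref{ronkin}, so
\[
\Prob(O_{\theta,r})\leq\limsup_{R\to\infty}\Prob_R(O_{\theta,r})\leq C\eta\Z(K)/\delta.
\]
As $\eta$ is arbitrary, the claim follows.

\emph{Step 4. Conclusion.}
Choose a finite set $\Theta\subset\Sph$ such that every unit vector $\nu$ satisfies $|\ip\nu\theta|\,\Z(K)>\diam K+2\delta$ for some $\theta\in\Theta$. By Step 2 and \eqref{area}, almost surely
\[
\Phi_F^{\rho_\theta}(B_r)\geq|\ip{\nu_F}\theta|\,\Haus(N_F\cap B_r).
\]
In view of \eqref{lower}, the set $\bigcup_{\theta\in\Theta}O_{\theta,r}$ has full probability for all large $r$. This contradicts Step 3. \qed

\section{The sharpness of the bound}

\subsection{The general construction}
To obtain every value of $\varphi(0)$, we corrugate flat examples. Let $a\geq1$ and $0<\tau<1$. Suppose that $\Gamma_0=\bigcup_iE_i$, where $E_i$ is a closed subset of a hyperplane $H_i$ with unit normal $\nu_i$, and the sets $E_i$ are at mutual distance at least $4\tau$. For $x\in E_i$, put
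\[
\Psi(x)=x+\sqrt{a^2-1}\,\dist(x,X_i)\,\nu_i,
\]
where the locally finite set $X_i\subset H_i$ is so dense that $|\Psi(x)-x|\leq\tau/(1+|x|)$. We call the closed set $\Gamma=\Psi(\Gamma_0)$ the \emph{corrugation} of $\Gamma_0$.

The map $\Psi$ is injective and has Jacobian $a$ almost everywhere, so $\D(\Gamma)=a\D(\Gamma_0)$. A ball of radius $r<\tau$ meets at most one of the graphs $\Psi(E_i)$, and its projection to $H_i$ has measure $\omega_{d-1}r^{d-1}$. Hence $\Gamma$ is $\varphi$-regular, with $\varphi=a$ on $[0,\tau)$ and $\varphi$ a large constant on $[\tau,1)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that $D<a\Z(K)$. Choose a zonotope $\xi+\sum_j[-v_j/2,v_j/2]$ in the interior of $K$, with pairwise non-parallel generators and $a\sum_j|v_j|>D$. It contains the spectrum of
\[
G(x)=e^{-2\pi i\ip\xi x}\prod_j\cos(\pi\ip{v_j}x).
\]
The $j$-th factor vanishes on a family of parallel hyperplanes of density $|v_j|$. From each hyperplane, remove the points at distance less than $4\tau$ from the other families. This reduces the total density by $O(\tau)$. So, for small $\tau$, the corrugation $\Gamma$ of what remains has $\D(\Gamma)\geq D$. Since $G$ is Lipschitz, $|G(x)|\leq C/(1+|x|)$ on $\Gamma$.

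By almost periodicity there are points $x_n\to\infty$ with $|G(x_n)|\geq1/2$. Let $\psi$ be a Schwartz function with $\psi(0)=1$ and spectrum in a small ball about $0$. The functions $G\psi(\cdot-x_n)$ belong to $\PW_p(K)$. Their norms in $L^p(\R^d)$ are bounded below, while their norms in $L^p(\Gamma)$ tend to $0$. Thus $\Gamma$ is not a sampling set.

It remains to construct an example of density $a\ell$, where $\ell=\diam K$. After a rotation and a modulation, we may assume that $K$ contains $[-\ell e_1/2,\ell e_1/2]$. Choose an integer $n>1/p$, and put
\[
g(t)=\frac{\sin(\pi\ell t)}{\prod_{k=1}^n(\ell t-k)},\qquad\Sigma=\ell^{-1}(\mathbb Z\setminus\{1,\dots,n\}),\qquad\Gamma_0=\Sigma\times\R^{d-1}.
\]
The corrugation $\Gamma$ of $\Gamma_0$ has density $a\ell$. Take a ball $B(\xi,c)\subset K$, and a Schwartz function $\psi$ with spectrum in $B_c$ and $\psi(0)=1$. For $0<s<1/2$, the Schwartz function
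\[
f_s(x)=g((1-s)x_1)\,\psi(sx)\,e^{-2\pi is\ip\xi x}
\]
has spectrum in $K$, by convexity. As $s\to0$, we have $\|f_s\|_{L^p(\R^d)}\geq c's^{-(d-1)/p}$. Since $g$ vanishes on $\Sigma$ and $|g(t)|\leq C(1+|t|)^{-n}$, the sequence $(g((1-s)t))_{t\in\Sigma}$ tends to $0$ in $\ell^p$. Hence $\|f_s\|_{L^p(\Gamma_0)}=o(s^{-(d-1)/p})$. Finally, for fixed $s$,
\[
\|f_s(\cdot-b)\|_{L^p(\Gamma)}\to a^{1/p}\|f_s\|_{L^p(\Gamma_0)}\quad\text{as }b\to\infty\text{ in }e_1^\perp.
\]
So $\Gamma$ is not a sampling set.
\end{proof}

\subsection{Comparison with the mean width}

\begin{proof}[Proof of Theorem \ref{compare}]
(1) Since $\int_{\Sph}|\ip v\theta|\,d\Haus(\theta)=2\omega_{d-1}|v|$, a zonotope $Z$ with generators $v_j$ satisfies $A_d\W(Z)=\sum_j|v_j|$. By Blaschke's selection theorem, and because $K$ has interior points,
\[
\Z(K)=A_d\max\{\W(Z):Z\subset K\text{ is a zonoid}\}.
\]
The assertion follows, as mean width is strictly increasing under inclusion.

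(2) If $K=-K$, take $v\in K$ with $2|v|=\diam K$, and $w\in K$ not parallel to $v$. The parallelogram with vertices $\pm v,\pm w$ gives $\Z(K)\geq|v+w|+|v-w|>2|v|$.

Now let $K$ be a simplex with vertices $p_i$ and barycentric coordinates $\lambda_i$. If $\xi+\sum_j[-v_j/2,v_j/2]\subset K$, then $\frac12\sum_j|d\lambda_i(v_j)|\leq\lambda_i(\xi)$ for each $i$. Every vector $v$ equals $\sum_id\lambda_i(v)p_i$, where $\sum_id\lambda_i(v)=0$. So $|v|\leq\frac12\sum_i|d\lambda_i(v)|\diam K$. Summing over the generators gives $\sum_j|v_j|\leq\diam K$.

(3) The generators of a zonotope in the unit ball of $\ell_1^d$ satisfy $\sum_j|\ip{v_j}\epsilon|\leq2$ for every $\epsilon\in\{-1,1\}^d$. Average over $\epsilon$, and use Szarek's inequality $\mathbb E|\ip v\epsilon|\geq|v|/\sqrt2$ \cite{Sz}. This gives $\Z(K)\leq2\sqrt2$, and the square with vertices $\pm e_1,\pm e_2$ attains the bound. For a standard Gaussian vector $X$, polar coordinates give $A_d\W(K)=\sqrt{2\pi}\,\mathbb E\|X\|_\infty\sim2\sqrt{\pi\log d}$.

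(4) The first assertion holds because $\W(K)\leq\diam K\leq\Z(K)$ and $A_d$ is of order $\sqrt d$. For the second we use a body familiar from Banach space theory \cite{FKP}. By Kashin's theorem \cite{Ka}, there is a $d$-dimensional subspace $E\subset\R^{2d}$ on which $\|v\|_1\geq c\sqrt d\,|v|$. Let $K=E\cap[-1,1]^{2d}$. The generators of a zonotope in $K$ satisfy $\sum_j\|v_j\|_1\leq4d$, so $\Z(K)\leq C\sqrt d$. Vaaler's theorem \cite{Va} gives $m_d(K)\geq2^d$. By Urysohn's inequality, $\W(K)\geq2(m_d(K)/\omega_d)^{1/d}\geq c\sqrt d$, and so $A_d\W(K)\geq cd$.
\end{proof}

\begin{thebibliography}{GRUV}

\bibitem[DM]{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[F]{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[FKP]{FKP} T. Figiel, S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{Sharp estimates for the constants of local unconditional structure of Minkowski spaces}, Bull. Acad. Polon. Sci. 25 (1977).

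\bibitem[GRUV]{GRUV} K. Gr\"ochenig, J. L. Romero, J. Unnikrishnan and M. Vetterli, \emph{On minimal trajectories for mobile sampling of bandlimited fields}, Appl. Comput. Harmon. Anal. 39 (2015), 487--510.

\bibitem[JNR]{JNR} P. Jaming, F. Negreira and J. L. Romero, \emph{The Nyquist sampling rate for spiraling curves}, arXiv:1811.01771.

\bibitem[JM]{JM} B. Jaye and M. Mitkovski, \emph{A sufficient condition for mobile sampling in terms of surface density}, Appl. Comput. Harmon. Anal. 61 (2022); arXiv:2103.06340.

\bibitem[JMV]{JMV} B. Jaye, M. Mitkovski and M. N. Vempati, \emph{A sharp sufficient condition for mobile sampling in terms of surface density}, arXiv:2308.13509.

\bibitem[Ka]{Ka} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem[Ku]{Ku} S. Kunis, \emph{Positive quadrature and mobile sampling of multivariate trigonometric polynomials}, arXiv:2608.11915.

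\bibitem[OU]{OU} A. Olevskii and A. Ulanovskii, \emph{Functions with Disconnected Spectrum}, Amer. Math. Soc., 2016.

\bibitem[OSS]{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem[Pi]{Pi} A. Pietsch, \emph{Absolut $p$-summierende Abbildungen in normierten R\"aumen}, Studia Math. 28 (1967), 333--353.

\bibitem[RUZ]{RUZ} A. Rashkovskii, A. Ulanovskii and I. Zlotnikov, \emph{On 2-dimensional mobile sampling}, arXiv:2005.11193.

\bibitem[Ro]{Ro} L. I. Ronkin, \emph{Functions of Completely Regular Growth}, Kluwer, 1992.

\bibitem[Sz]{Sz} S. J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. 58 (1976), 197--208.

\bibitem[UV]{UV} J. Unnikrishnan and M. Vetterli, \emph{Sampling high-dimensional bandlimited fields on low-dimensional manifolds}, IEEE Trans. Inform. Theory 59 (2013); arXiv:1112.0136.

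\bibitem[Va]{Va} J. D. Vaaler, \emph{A geometric inequality with applications to linear forms}, Pacific J. Math. 83 (1979), 543--553.

\end{thebibliography}

\end{document}
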